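\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Em}[1]{\textbf{#1}}
\def\zz{{\bf z}} \def\rr{{\bf r}} \def\mm{{\bf m}} \def\ww{{\bf w}} \def\yy{{\bf y}}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\def\V{{\mathcal V}} \def\Vt{\widetilde{\mathcal V}} \def\M{{\mathcal M}}
\def\CC{{\mathcal C}} \def\OO{{\mathcal O}} \def\NN{{\mathcal N}}
\def\lk{\operatorname{lk}} \def\tr{\operatorname{tr}}
\def\bad{{\sf bad}}

\begin{document}

\begin{center}
{\large\bf Automatic asymptotics for rational generating functions\\
in any number of variables}
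\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F=P/Q=\sum a_\mm\zz^\mm$ be a rational power series in $d\ge2$
variables. The asymptotics of $a_{n\rr}$ are governed by topological data
attached to the pole variety: a critical height, and a set of contributing
saddles with integer multiplicities. DeVries, van der Hoeven and Pemantle
computed these data for smooth curves. We characterize the critical height for
every $d$ and every $Q$. We compute it by a deterministic algorithm whose bit
complexity is polynomial in $D^d$, in $|\rr|$ and in the size of the
coefficients, where $D\ge2$ bounds the degree of $Q$. No minimality,
smoothness or condition at infinity is assumed. When the pole variety is
smooth, the critical height is shown to be the exact exponential rate of the
coefficients near the ray. Whenever the top of the Cauchy cycle is carried by
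smooth isolated saddles, the algorithm also finds these saddles and their
multiplicities.
\end{abstract}

\noindent Subject class: 05A15, 05A16, 14D05, 68W30

\section{Introduction}

Let $F(\zz)=\sum_\mm a_\mm\zz^\mm$ be the Taylor series of a rational function
$P/Q$ in $d$ variables, and let $\rr$ be a vector of positive integers. To
estimate $a_{n\rr}$, one writes it as a Cauchy integral over a small torus and
moves the torus, avoiding the pole variety $\V$, so as to lower the height
$$h(\zz):=-\sum_{j=1}^d r_j\log|z_j|\,.$$
The descent stops at a critical height $c_*$. In the simplest case the cycle
is caught on a finite set $\Xi$ of saddles of $h|_\V$, and $a_{n\rr}$ is, up
to an exponentially smaller error, an integer combination of saddle point
integrals \cite{PW,PWM}. Finding all the saddles is an algebraic problem, and
the integrals are classical. The difficulty lies in finding $c_*$, $\Xi$ and
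the integers.

DeVries, van der Hoeven and Pemantle \cite{DHP} solved this problem when $d=2$,
the curve $\V$ is smooth, and $\rr$ avoids finitely many directions in which
$h$ is not proper. They showed that $c_*$ is the greatest height at which the
part of $\V$ near one axis is joined to the part near the other, and they
found it by following ascent paths. No complexity bound was given.

In more variables, Melczer and Salvy \cite{MS} have probabilistic algorithms
of singly exponential complexity. These require a minimal critical point, that
is, one on the boundary of the domain of convergence. The later algorithms of
\cite{LMS,HLMS} also work with minimal points. Baryshnikov, Melczer and
Pemantle proved that a Morse decomposition exists when there are no stationary
points at infinity \cite{BMP1}, and determined it for hyperplane arrangements
\cite{BMP3}. In \cite{BMP2} they recovered the integers in an example by
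solving a differential equation numerically. In principle, homological
questions of this kind can also be settled by semialgebraic triangulation, at
a cost doubly exponential in $d$.

We remove the restrictions of \cite{DHP} on the dimension, on the
singularities and on properness, and we obtain singly exponential complexity
without minimality. The results are as follows.
\begin{enumerate}[(1)]
\item For every $Q$, the height $c_*$ is the supremum of those $c$ for which
$\V\cap\{h\ge c\}$ carries a cycle of nonzero degree under the map
$\zz\mapsto(\log|z_j/z_d|)_{j<d}$ (Theorem~\ref{th:height}).
\item The height $c_*$ equals the exponential rate of the coefficients at
bounded distance from the ray. This holds for every $P/Q$ in lowest terms when
$\V$ is smooth, and for $Q^{1-d}$ in all cases (Theorem~\ref{th:sharp}).
\item Let $Q$ have degree at most $D$, where $D\ge2$, and rational
coefficients of at most $\beta$ bits. Then $e^{c_*}$ can be computed exactly
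and deterministically in
$$(D^d\,|\rr|\,\beta)^{O(1)}$$
bit operations, where $|\rr|:=\sum r_j$. The same computation gives $\Xi$ and
the multiplicities whenever the cycle is caught only on smooth isolated
saddles (Theorems~\ref{th:limit} and~\ref{th:alg}).
\end{enumerate}
For $d=2$ this is a polynomial time algorithm, and it covers singular curves
and the directions left open in \cite{DHP}. If the cycle is caught at a
singular point or at infinity, we obtain $c_*$ but no asymptotic formula.

For $d>2$ the ascent paths of \cite{DHP} become manifolds of dimension $d-1$,
which we never construct. We deform $1-\sum z_j^D$ into $Q$, follow the $D^d$
critical values in the plane, and update a table of integers when two of them
pass each other. Several ingredients have a history. The update is the
Picard--Lefschetz change of basis \cite{AGV,Ph83}, familiar in physics as wall
crossing \cite{CV}. Vassiliev \cite{Va} used such updates to follow local
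Petrovskii classes. Starting from a Fermat hypersurface and the cycles of Pham
\cite{Ph65} is the method of Sert\"oz \cite{Se} for computing periods.
Smoothing the pole variety was used for cone points in \cite{BMP2}. Our bound
on the size of the integers is a quantitative form of an argument of Deligne
\cite{De87}.

Section~\ref{sec:background} collects the necessary facts on linking, saddles
and thimbles. Section~\ref{sec:ident} characterizes $c_*$ and $\Xi$, and shows
that they can be read from a deformation of $Q$. Section~\ref{sec:comp}
contains the algorithm and its analysis.

\section{Background} \label{sec:background}

Throughout, $d\ge2$, the polynomial $Q$ has $Q({\bf 0})=1$ and degree at most
$D$, where $D\ge2$, and the entries of $\rr$ are positive integers with
greatest common divisor $1$. Put $N:=D^d$ and
$$G:=(\C^*)^d,\qquad \V:=\{\zz\in G:Q(\zz)=0\},\qquad \M:=G\setminus\V\,.$$
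Write $\partial_j:=z_j\,\partial/\partial z_j$ and
$\nabla:=(\partial_1,\dots,\partial_d)$. The multivalued function
$$\phi:=-\sum_j r_j\log z_j=h+i\theta$$
has real part the \Em{height} and imaginary part the \Em{phase}. Superscripts
restrict the height, as in $\V^{\ge c}$ or $\M^{<c}$. Homology has rational
coefficients unless others are indicated.

Let $T$ be the torus $|z_1|=\dots=|z_d|=\epsilon$, where $Q$ has no zero in
the corresponding closed polydisk. For $F=P/Q^k$ with $P$ a Laurent
polynomial,
\begin{equation}\label{eq:cauchy}
a_\mm=\frac1{(2\pi i)^d}\int_T\zz^{-\mm}F\,\frac{d\zz}{\zz}\,,\qquad
\frac{d\zz}{\zz}:=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}\,.
\end{equation}
The \Em{critical height} is
$$c_*:=\inf\{c:[T]=0\mbox{ in }H_d(\M,\M^{<c})\}\in[-\infty,\infty)\,.$$
Equivalently, it is the infimum of those $c$ for which $T$ is homologous in
$\M$ to a cycle in $\M^{<c}$.

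\subsection{Linking numbers}

Let $\Gamma$ be a relative $d$-cycle of $(\M,\M^{<c})$. Since
$H_*(G,G^{<c})=0$, there is a compact chain $\Gamma'$ in $G$ with
$\partial\Gamma'=\Gamma$ modulo $G^{<c}$. For a locally finite
(Borel--Moore) $(d-1)$-cycle $U$ in $\V^{\ge c}$, let $\lk(\Gamma,U)$ be the
intersection number of $\Gamma'$ and $U$ in $G$.

\begin{lem}[duality]\label{lem:dual}
For every $Q$ and $c$, the group $H_d(\M,\M^{<c})$ is isomorphic to the
compactly supported cohomology $H^{d-1}_{\rm cpt}(\V^{\ge c})$. The class of
$\Gamma$ vanishes if and only if $\lk(\Gamma,U)=0$ for all $U$.
\end{lem}

\begin{proof}
Put $Z=\V^{\ge c}$, so that $G\setminus Z$ is the union of the open sets $\M$
and $G^{<c}$. Excision, the exact sequence of the triple
$(G,G\setminus Z,G^{<c})$ and Alexander duality give, in turn,
$$H_d(\M,\M^{<c})\cong H_d(G\setminus Z,G^{<c})
\cong H_{d+1}(G,G\setminus Z)\cong H^{d-1}_{\rm cpt}(Z)\,.$$
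The second isomorphism takes $\Gamma$ to $\Gamma'$. The dual of the last group
is the locally finite homology of $Z$, and the pairing is intersection with
$\Gamma'$.
\end{proof}

\subsection{Saddles and their integrals} \label{ss:saddles}

We write the \Em{critical point equations} as
\begin{equation}\label{eq:crit}
E_j:=r_j\Big(\sum_l\partial_lQ-DQ\Big)-|\rr|\,\partial_jQ=0
\qquad(1\le j\le d)\,.
\end{equation}
Because $\sum_jE_j=-|\rr|DQ$, they say that $Q=0$ and $\nabla Q=\lambda\rr$
for some $\lambda$. A \Em{saddle} is an isolated solution $\sigma\in G$ with
$\lambda\ne0$. The simple solutions in $G$ are exactly the nondegenerate
saddles.

Near a saddle $\sigma$, let $X$ be the part of $\V$ in a small ball on which
$|\phi-\phi(\sigma)|\le\delta$, with $\delta$ small compared to the ball. For
$h(\sigma)-\delta<c<h(\sigma)$, the group $H_{d-1}(X,X^{<c})$ does not depend
on these choices. Its elements are the \Em{local classes} at $\sigma$. A local
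class $\CC$ has a tube $\tau\CC\in H_d(\M,\M^{<c})$, obtained by taking the
product with a small circle normal to $\V$.

If $\sigma$ is nondegenerate, the local classes are the multiples of a
descending disk $L$. Taking a residue and applying Laplace's method gives the
smooth point formula of \cite{PW,PWM}. We write it in terms of the bordered
Hessian
$$B:=\det\begin{pmatrix}0&\nabla Q^{\,\sf T}\\
\nabla Q&\lambda^{-1}(\partial_j\partial_lQ)_{j,l}\end{pmatrix}.$$

\begin{lem}[saddle point integral]\label{lem:integral}
At a nondegenerate saddle,
$$\frac1{(2\pi i)^d}\int_{\tau L}\zz^{-n\rr}\frac PQ\,\frac{d\zz}{\zz}
=\frac{\sigma^{-n\rr}}{(2\pi n)^{(d-1)/2}}
\Big(\kappa_\sigma P(\sigma)+O(1/n)\Big),\qquad \kappa_\sigma^2=-1/B(\sigma)\,.$$
The choice of square root is determined by the orientation of $L$, and varies
continuously when $Q$, $\sigma$ and the oriented disk $L$ do. \qed
\end{lem}

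\subsection{Thimbles} \label{ss:thimbles}

Call $Q$ \Em{regular} if \eqref{eq:crit} has $N$ distinct isolated solutions
in $G$. Call it \Em{generic} if, in addition, the $N$ values $\sigma^\rr$ are
distinct. Give $G$ the complete metric $\sum|dz_j/z_j|^2$. The next lemma is a
simple case of the absence of stationary points at infinity studied in
\cite{BMP1}.

\begin{lem}[behavior at infinity]\label{lem:tame}
If $Q$ is regular, then $\V$ is smooth and the $N$ solutions are nondegenerate
saddles. The quantity $|\nabla Q|/(1+|\zz|)^D$ is bounded away from zero on
$\V$. The norm of $d\phi|_\V$ is bounded away from zero outside any
neighborhood of the saddles. Both bounds are locally uniform in $Q$.
\end{lem}

\begin{proof}
Homogenize all polynomials to degree $D$. By the refined B\'ezout theorem
\cite[Section~12.3]{Fu}, the $N$ solutions are simple and there are no others
in $\mathbb P^d$. A common zero of $Q$ and $\nabla Q$ in $\mathbb P^d$ would
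solve \eqref{eq:crit}. It would therefore lie in $G$, where it could not be
simple. So there is no such zero, and compactness gives the first bound. It
also follows that $\zz\mapsto[\nabla Q]\in\mathbb P^{d-1}$ is continuous on
the projective zero set of $Q$, and equals $[\rr]$ only at the saddles. The
norm of $d\phi|_\V$ is the distance from $\rr$ to the line $\C\nabla Q$, so
compactness gives the second bound.
\end{proof}

Let $K:=\{\mm\in\Z^d:\rr\cdot\mm=0\}$. The function $\phi$ is single valued on
the infinite cyclic cover
$$\Vt:=\{\ww\in\C^d/2\pi iK:Q(e^\ww)=0\}\,,$$
where it equals $-\rr\cdot\ww$. Its critical values form a $2\pi i$-periodic
subset of $\C$.

Lemma~\ref{lem:tame} takes the place of properness in Morse theory and
Picard--Lefschetz theory \cite{AGV,Ph83}. By the second bound, constant vector
fields on the $\phi$-plane lift to bounded vector fields away from the
saddles. In a family $Q_s$ of regular polynomials, the first bound shows that
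$\partial/\partial s$ has the bounded lift
$\dot\ww=-(\partial Q_s/\partial s)\overline{\nabla Q_s}/|\nabla Q_s|^2$. A
bounded correction makes this lift preserve $\phi$ away from the saddles.
Bounded fields can be integrated, because the metric is complete. We will use
three consequences.
\begin{itemize}
\item The map $\phi:\Vt\to\C$ is a fibration off its critical values, also in
families.
\item If $c$ is not the height of a saddle, then $\dim H_{d-1}(\V,\V^{<c})$ is
the number of saddles above height $c$.
\item The sets $\V_s^{\ge c}$ move by a proper isotopy as long as no saddle
has height $c$.
\end{itemize}

Now let $Q$ be generic and let $\eta>0$ be small. The gradient flow of
${\rm Re}\,((1+i\eta)\phi)$ increases $h$ and preserves $\theta+\eta h$. The
latter takes distinct values modulo $2\pi$ at the saddles, so no flow line
joins two saddles. Let $U_\sigma$ and $L_\sigma$ be the ascending and
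descending manifolds of $\sigma$, called its \Em{thimbles}. They are properly
embedded copies of $\R^{d-1}$, lying over opposite, nearly horizontal rays in
the $\phi$-plane. The thimbles $L_\sigma$ and $U_{\sigma'}$ are disjoint if
$\sigma\ne\sigma'$, and meet transversely in one point if $\sigma=\sigma'$.
Given an orientation of $U_\sigma$, we orient $L_\sigma$ so that
\begin{equation}\label{eq:dual}
\lk(\tau L_\sigma,U_{\sigma'})=\delta_{\sigma\sigma'}\,.
\end{equation}

Order the saddles of $\Vt$ lexicographically by $(\theta,h)$, and denote this
order by $\prec$. It is the order in which their rays are stacked. In a family
of generic polynomials, the thimbles move by isotopy as long as $\prec$ does
not change.

Finally, let $\sigma$ be any saddle of an arbitrary $Q$, and perturb $Q$
slightly to a generic polynomial. The pair $(X,X^{<c})$ moves by a small
isotopy, and $\sigma$ splits into nondegenerate saddles whose descending
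thimbles form a basis for the local classes \cite[Chapter~2]{AGV}. A thimble
built inside $X$ lies over the same ray as the corresponding global one, so it
also satisfies \eqref{eq:dual}. We use the same notation for both.

\section{Characterizing $c_*$ and $\Xi$} \label{sec:ident}

Define $\mu:G\to\R^{d-1}$ by $\mu(\zz):=(\log|z_j/z_d|)_{j<d}$. Its
restriction to $\V^{\ge c}$ is proper. Indeed, if $\mu$ is bounded, then
$h\ge c$ bounds $|z_d|$ from above, and $Q({\bf 0})\ne0$ bounds $|z_d|$ from
below. Every locally finite $(d-1)$-cycle $U$ in $\V^{\ge c}$ therefore has a
\Em{degree}, defined by $\mu_*[U]=(\deg U)[\R^{d-1}]$.

\begin{thm}[characterization of $c_*$]\label{th:height}
For every $Q$,
$$c_*=\sup\{c:\V^{\ge c}\mbox{ carries a locally finite $(d-1)$-cycle of
nonzero degree}\}\,.$$
\end{thm}

\begin{proof}
To compute $\lk(T,U)$, take
$\Gamma'=\{\epsilon\le|z_1|=\dots=|z_d|\le\Lambda\}$ with $\Lambda$ so large
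that the outer boundary lies in $G^{<c}$. This is a piece of the fiber
$\mu^{-1}(0)$, and its interior contains all of $\mu^{-1}(0)\cap\V^{\ge c}$.
The intersection number of $U$ with a fiber of $\mu$ is its degree. Hence, for
a suitable orientation of $\R^{d-1}$ which we now fix,
\begin{equation}\label{eq:deg}
\lk(T,U)=\deg U\,.
\end{equation}
The theorem follows from Lemma~\ref{lem:dual}.
\end{proof}

\begin{remark}
The proof applies to any vector $\rr$ of positive reals. When $d=2$, a cycle
of nonzero degree exists exactly when some component of $\V^{\ge c}$ contains
points with $z_1$ arbitrarily small and points with $z_2$ arbitrarily small.
This is the criterion of \cite{DHP}, now without smoothness or properness.
\end{remark}

We next show that $c_*$ is attained by the coefficients. Let
$\OO:=\C[z_1^{\pm1},\dots,z_d^{\pm1},1/Q]$. For $g\in\OO$ with Laurent
coefficients $g_\mm$ on $T$, put
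$$\rho(g):=\sup_{\mm\in\Z^d}\ \limsup_{n\to\infty}\frac1n\log|g_{n\rr+\mm}|\,.$$
The shifts are needed because the coefficients on the ray itself may vanish by
symmetry.

\begin{thm}[the exponential rate]\label{th:sharp}
For every $Q$, we have $c_*=\sup_{g\in\OO}\rho(g)$. Moreover $\rho(F)=c_*$ in
each of the following cases.
\begin{enumerate}[(i)]
\item $F=P/Q^k$ with $k\ge1$, where $P$ is coprime to $Q$ and $\nabla Q$ has
no zero on $\V$.
\item $F=Q^{-k}$ with $k\ge d-1$, and $Q$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
If $T$ is homologous to a cycle in $\M^{<c}$, then \eqref{eq:cauchy} gives
$\rho(g)\le c$. Thus $\rho(g)\le c_*$.

For the converse we use Grothendieck's theorem \cite{Gr} in the following
form. On a smooth affine variety of dimension $e$, a class in $H_e$ vanishes
if every regular $e$-form integrates to zero over it. Complete $t=\zz^\rr$ to
monomial coordinates $(t,\yy)$ on $G$ with $d\zz/\zz=dt/t\wedge d\yy/\yy$.
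Outside a finite set of values, $t:\M\to\C^*$ is a locally trivial fibration
\cite[Corollaire~5.1]{Ve}. Let $c>\sup\rho(g)$ be such that the circle
$|t|=e^{-c}$ avoids this finite set.

For each $g\in\OO$, the series $\Delta_g(t):=\sum_{n\in\Z}g_{n\rr}t^n$ has
finitely many negative terms and converges on a neighborhood of
$\{0<|t|\le e^{-c}\}$. For small $t$, the fiber $\M_t$ contains a torus $T_t$
on which $|z_1|=\dots=|z_d|$, and
$$\int_{T_t}g\,\frac{d\yy}{\yy}=(2\pi i)^{d-1}\Delta_g(t)\,.$$
Transport the class of $T_t$ out to the circle $|t|=e^{-c}$, avoiding the
finite set, and then once around the circle. The identity persists by analytic
continuation. Each $\Delta_g$ is single valued, and every regular $(d-1)$-form
on $\M_t$ has the form $g\,d\yy/\yy$. The class therefore returns to itself.
So the chain it sweeps out over the circle can be closed up within one fiber,
giving a rational $d$-cycle $T'$ at height $c$. For every $g\in\OO$,
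$$\int_{T'}g\,\frac{d\zz}{\zz}=(2\pi i)^{d-1}\oint\Delta_g(t)\frac{dt}t
=(2\pi i)^dg_{\bf 0}=\int_Tg\,\frac{d\zz}{\zz}\,.$$
Grothendieck's theorem, now applied to $\M$, gives $[T']=[T]$. Hence
$c_*\le c$.

To prove (i) and (ii), let $\NN:=\{g\in\OO:\rho(g)\le\rho(F)\}$. This is a
module over the Laurent polynomials which contains $1$ and $F$ and is stable
under the $\partial_j$. It suffices to show that $\NN=\OO$.

In case (i), the Laurent polynomials $p$ with $p/Q\in\NN$ form an ideal
containing $P$ and $Q$. This ideal is stable under the vector fields
$(\partial_jQ)\partial_l-(\partial_lQ)\partial_j$, which annihilate $Q$ and
span every tangent space of $\V$. At a common zero of the ideal, $P|_\V$ would
vanish to infinite order, contradicting coprimality. Thus $1/Q\in\NN$. If
$e\ge1$ and $Q^{-e}\in\NN$, then $\NN$ contains the product of $Q^{-e-1}$ with
each of $Q,\partial_1Q,\dots,\partial_dQ$. These polynomials generate the unit
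ideal, so $Q^{-e-1}\in\NN$.

In case (ii), use the Bernstein--Sato equation $b(u)Q^u=\mathcal P(u)Q^{u+1}$,
where $\mathcal P(u)$ is a differential operator with polynomial coefficients.
For $d\ge2$, all roots of $b$ are greater than $-d$, by
\cite[Theorem~0.4]{Sa}. Taking $u=-k-1,-k-2,\dots$ shows that every power of
$1/Q$ is in $\NN$.
\end{proof}

We turn to the multiplicities, first for generic denominators.

\begin{pr}[multiplicities are degrees]\label{pr:generic}
Let $Q$ be generic, and suppose that no saddle has height $c$. Then the tubes
$\tau L_\sigma$ with $h(\sigma)>c$ form a basis of $H_d(\M,\M^{<c})$, and
$$[T]=\sum_{h(\sigma)>c}n_\sigma\,[\tau L_\sigma]\,,\qquad
n_\sigma:=\deg U_\sigma\in\Z\,.$$
In particular, $c_*=\max\{h(\sigma):n_\sigma\ne0\}$.
\end{pr}

\begin{proof}
By Lemma~\ref{lem:dual} and Poincar\'e duality on $\V$, the group is
isomorphic to $H_{d-1}(\V,\V^{<c})$. Its dimension is therefore the number of
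saddles above height $c$. By \eqref{eq:dual} the tubes form a basis, and the
coordinates of $T$ are the numbers $\lk(T,U_\sigma)$. Now apply
\eqref{eq:deg}.
\end{proof}

Here and below, the maximum of the empty set is $-\infty$. When $d=2$, the
thimble $U_\sigma$ consists of two ascent paths. Its degree is $\pm1$ if they
reach different axes and $0$ otherwise, as in \cite{DHP}.

Now let $Q$ be arbitrary. Let $Q_s$ be a family of degree at most $D$,
polynomial in $s$, with $Q_s({\bf 0})=1$ and $Q_1=Q$, which is generic for all
but finitely many $s$. Such a family is constructed in
Section~\ref{ss:deform}. Let $s(x)$ be a semialgebraic path of generic
parameters, different from $1$, that tends to $1$ as $x\uparrow1$. The saddles
of $Q_{s(x)}$ form $N$ semialgebraic branches $\sigma_\alpha(x)$. We orient
their thimbles $U_\alpha$ continuously near the saddles. For $x$ near $1$ the
order $\prec$ is constant, and hence so is $n_\alpha:=\deg U_\alpha$. Each
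branch has a limit in $(\C\cup\{\infty\})^d$, and its height has a limit
$h_\alpha\in[-\infty,\infty]$.

\begin{thm}[characterization of $\Xi$]\label{th:limit}
For every $Q$,
\begin{equation}\label{eq:limit}
c_*=\max\{h_\alpha:n_\alpha\ne0\}\,.
\end{equation}
Suppose $c_*>-\infty$, and let $\Xi$ be the set of limits of the branches with
$n_\alpha\ne0$ and $h_\alpha=c_*$.
\begin{enumerate}[(i)]
\item Suppose that every point of $\Xi$ is a saddle of $Q$. For $\sigma\in\Xi$,
let $\CC_\sigma$ be the nonzero local class
$\sum_{\sigma_\alpha\to\sigma}n_\alpha L_\alpha$. Then there is a $c<c_*$ such
that, for every $F=P/Q^k$,
$$a_\mm=\frac1{(2\pi i)^d}\sum_{\sigma\in\Xi}\int_{\tau\CC_\sigma}
\zz^{-\mm}F\,\frac{d\zz}{\zz}+O(e^{cn})$$
as $n\to\infty$, uniformly for $\mm/n$ in a neighborhood of $\rr$.
\item Suppose that, for some $c<c_*$, the class of $T$ in $H_d(\M,\M^{<c})$ is
a sum of tubes over nonzero local classes at distinct saddles of height $c_*$.
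Then these saddles are exactly the points of $\Xi$, and these local classes
are the $\CC_\sigma$.
\end{enumerate}
\end{thm}

Part (ii) says that part (i) applies whenever $T$ can be put in position for
the smooth saddle point method. By Morse theory this is so when $\V$ is smooth
and $h|_\V$ is proper with isolated critical points, which is the setting of
\cite{DHP}. Part (i) places no condition on $\V$ away from $\Xi$.

The proof uses the maximum principle in $s$. This spares us any study of the
singularities of $\V$ or of its behavior at infinity.

\begin{lem}[specialization]\label{lem:special}
Let $c$ be a real number different from every $h_\alpha$, and let $\Gamma$ be
a relative $d$-cycle of $(\M,\M^{<c})$. Suppose that $[\Gamma]=0$ in
$H_d(\M_{s(x)},\M_{s(x)}^{<c})$ for all $x$ near $1$. Then for every
$g\in\OO$,
$$\int_\Gamma\zz^{-\mm}g\,\frac{d\zz}{\zz}=O(e^{cn})\,,$$
uniformly for $\mm/n$ in a neighborhood of $\rr$.
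\end{lem}

\begin{proof}
The values $\sigma^\rr$ are algebraic functions of $s$. As $s\to1$ in any
manner, the heights of the saddles therefore accumulate only at the
$h_\alpha$. Choose a closed disk $\Omega$ about $1$ so small that
$\Gamma\subset\M_s$ for all $s\in\Omega$, and that for
$s\in\Omega\setminus\{1\}$ the polynomial $Q_s$ is generic and has no saddle
at height $c$.

Along any path in $\Omega\setminus\{1\}$, the set $\V_s^{\ge c}$ moves by a
proper isotopy that avoids $\Gamma$ and $G^{<c}$. Linking numbers with
$\Gamma$ do not change. By Lemma~\ref{lem:dual}, $[\Gamma]=0$ in
$H_d(\M_s,\M_s^{<c})$ for every $s\in\partial\Omega$.

For each such $s$, then, $\Gamma$ differs from a compact chain in $\M_s^{<c}$
by the boundary of a compact chain in $\M_s$. The same two chains serve for
all nearby $s$, so finitely many choices cover $\partial\Omega$. On the
finitely many low chains we have $|\zz^{-\mm}|\le e^{cn}$ when $\mm/n$ is near
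$\rr$. Write $g=P/Q^k$. The function
$$s\mapsto\int_\Gamma\zz^{-\mm}\frac P{Q_s^k}\,\frac{d\zz}{\zz}$$
is holomorphic on $\Omega$ and is $O(e^{cn})$ uniformly on $\partial\Omega$.
The same bound therefore holds at $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $c'$ be the right side of \eqref{eq:limit}. By
Proposition~\ref{pr:generic}, it is the limit of the critical heights of the
$Q_{s(x)}$. If $c>c_*$, then $T$ is homologous in $\M$ to a cycle in
$\M^{<c}$. The homology is compact, so it lies in $\M_s$ for $s$ near $1$.
Hence $c'\le c$, and so $c'\le c_*$.

Now let $c>c'$ be different from every $h_\alpha$. By
Proposition~\ref{pr:generic}, Lemma~\ref{lem:special} applies to $\Gamma=T$.
Thus $\rho(g)\le c$ for all $g\in\OO$, and Theorem~\ref{th:sharp} gives
$c_*\le c$. This proves \eqref{eq:limit}.

For (i), take $c<c_*$ so close to $c_*$ that the local classes are defined and
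no $h_\alpha$ lies in $[c,c_*)$. For $x$ near $1$, the branches above height
$c$ with $n_\alpha\ne0$ are exactly those that define $\Xi$. By
Proposition~\ref{pr:generic}, the chain
$\Gamma=T-\sum_{\sigma\in\Xi}\tau\CC_\sigma$ is zero in
$H_d(\M_{s(x)},\M_{s(x)}^{<c})$. Apply Lemma~\ref{lem:special}.

For (ii), we may increase $c$ in the same way. The assumed relation involves
only compact chains, so it holds in $\M_{s(x)}$ for $x$ near $1$. There, a
local class at $\sigma$ is a combination of those $L_\alpha$ for which
$\sigma_\alpha\to\sigma$. Comparing coordinates in the basis of
Proposition~\ref{pr:generic} shows that the coefficients are the $n_\alpha$,
and that $n_\alpha=0$ for every other branch above height $c$.
\end{proof}

\section{Effective computation} \label{sec:comp}

By Theorem~\ref{th:limit}, it remains to compute the integers $n_\alpha$. The
plan is as follows.
\begin{enumerate}
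\item Join $Q_0:=1-\sum z_j^D$ to $Q$ by a path of generic polynomials.
\item Write down the thimbles of $Q_0$, their degrees and their intersection
numbers.
\item Follow the critical values along the path. Each time the order $\prec$
changes, express the new thimbles in terms of the old ones.
\end{enumerate}
From now on the coefficients of $Q$ are rational numbers of at most $\beta$
bits. The words \Em{polynomially bounded} and \Em{polynomial time} refer to a
polynomial in $N$, $|\rr|$ and $\beta$ that does not depend on $d$. Algebraic
numbers are represented by a polynomial and an isolating disk.

\subsection{The deformation} \label{ss:deform}

For $Q_0$, the equations \eqref{eq:crit} read $D(|\rr|z_j^D-r_j)=0$. Thus
$Q_0$ is regular, and $\lambda=-D/|\rr|$ at each saddle. The linear form
$\ell:=\sum_j(D|\rr|)^jz_j$ separates the saddles. To see this, let $j$ be the
last coordinate in which two saddles differ. That coordinate contributes at
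least $4(D|\rr|)^{j-1}$ in modulus to the difference of the values of $\ell$,
and the earlier ones together contribute less. Put
$$Q_s:=Q_0+s\ell+s^2(Q-Q_0-\ell)\,.$$

\begin{lem}[the critical values]\label{lem:deform}
In polynomial time one can compute a finite set $\bad\subset\C$, a polynomial
$R\in\Q(s)[t]$ of degree $N$, and $d$ rational functions of $(s,t)$ with the
following property. For $s\notin\bad$, the polynomial $Q_s$ is generic, the
roots of $R(s,\cdot)$ are the values $\sigma^\rr$ at its saddles, and the
rational functions give the coordinates of $\sigma$.
\end{lem}

\begin{proof}
Call the $N$ monomials whose exponents are all less than $D$ reduced. Consider
the space of polynomials of degree at most $d(D-1)+1$, whose dimension is
$\binom{dD+1}d=N^{O(1)}$. Write each unreduced monomial in it as
$\zz^\mm z_j^D$ with $j$ least, and replace it by $\zz^\mm E_j$. Together with
the reduced monomials, these polynomials form a square matrix, as in
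Macaulay's construction of the resultant. At $s=0$ the matrix is triangular
and invertible, so its determinant $J(s)$ is not identically zero.

Where $J(s)\ne0$, inverting the matrix expresses $z_j$ times each reduced
monomial as a combination of reduced monomials modulo $E_1,\dots,E_d$. The
reduced monomials therefore span the quotient ring, and we obtain $N\times N$
matrices $Z_j(s)$. For small $s$ there are $N$ distinct solutions, so the
reduced monomials are a basis and the $Z_j$ are the multiplication matrices.
Hence the $Z_j$ commute and satisfy \eqref{eq:crit}, identically in $s$. Put
$$R(s,t):=\det(t-Z^\rr)\,.$$

Differentiating $Q_s(\sigma(s))=0$ at $s=0$ gives
$d\phi(\sigma(s))/ds=\ell(\sigma)/\lambda$. These $N$ numbers are distinct, so
$R(s,\cdot)$ has distinct nonzero roots for small $s\ne0$. Let $\bad$ consist
of the zeros of $J$, of $R(s,0)$ and of the discriminant of $R$. For
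$s\notin\bad$ the $Z_j$ are simultaneously diagonalizable, and their joint
eigenvalues are $N$ solutions in $G$ with distinct values of $\zz^\rr$. The
solution corresponding to the root $t$ has coordinates
$$z_j=\frac{\tr\big(Z_j\operatorname{adj}(t-Z^\rr)\big)}{\partial R/\partial t}\,.$$
All of this is linear algebra on matrices of polynomially bounded size. After
denominators are cleared, their entries are polynomials in at most two
variables, of polynomially bounded degree and bit size.
\end{proof}

The arcs $s(x)=x+ilx(1-x)$, $0<x<1$, are disjoint for distinct integers $l$.
One with $0\le l\le|\bad|$ misses $\bad$, and we take it as our path. Along
it, the roots $t_\alpha(x)$ of $R$ are continuous semialgebraic functions. A
\Em{breakpoint} is a boundary point in $(0,1)$ of one of the sets
$\{x:t_\alpha(x)/t_{\alpha'}(x)\in\R_{>0}\}$. Between breakpoints the order
$\prec$ is constant.

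For semialgebraic sets in a bounded number of real variables, quantifier
elimination, cylindrical decomposition and the description of connected
components take time polynomial in the degrees, number and bit size of the
defining polynomials \cite{BPR}. The graphs of the $t_\alpha$ are the
components of such a set in $\R^3$. We can therefore find each of the
following in polynomial time:
\begin{itemize}
\item the breakpoints, and the order of the heights at each of them;
\item the crossings of the positive real axis by each $t_\alpha$, and hence
continuous lifts of the phases and the order $\prec$ on each interval;
\item the limits, at both ends of each branch, of $t_\alpha$, of $\lambda$, of
$B$, and of the coordinates taken one at a time;
\item the continuation of a square root of $-1/B$ along each branch.
\end{itemize}
In particular, the number of breakpoints, their degrees and logarithmic
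heights, and the range of each lifted phase are polynomially bounded.

\subsection{The thimbles at the start}

For a regular polynomial, choose $C$ greater than $h(T)$ and the heights of
all saddles. Put
$$W:=\Vt^{\le C}\,,\qquad H:=H_{d-1}(W,\partial W;\Z)\,.$$
Each saddle of $\Vt$ has an ascending thimble, which defines an element of
$H$. Since $\mu$ does not vanish on $\partial W$, the degree extends to a
homomorphism
$$\deg=\mu_*:H\to H_{d-1}(\R^{d-1},\R^{d-1}\setminus0;\Z)=\Z\,.$$

The phase $\theta:\partial W\to\R$ is a trivial fibration. For any $\theta_0$,
each of the sets $\partial_\pm W:=\partial W\cap\{\pm(\theta-\theta_0)>0\}$ is
therefore homotopy equivalent to $\partial W$ by inclusion. The intersection
pairing between $H_{d-1}(W,\partial_+W;\Z)$ and $H_{d-1}(W,\partial_-W;\Z)$
thus becomes a bilinear form $S$ on $H$, the \Em{Seifert form}. To compute
$S(U,U')$, one slides the boundary of $U$ to phases greater than those on the
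boundary of $U'$, and counts intersections. In particular,
\begin{equation}\label{eq:triangular}
S(U_\sigma,U_{\sigma'})=0\quad\mbox{if }\sigma\succ\sigma'\,,
\end{equation}
since these thimbles are disjoint and already in position. The same holds for
thimbles over any disjoint paths that reach height $C$ in this order.

The gradient flow of $h$ preserves $\theta$, so $H$, $S$ and $\deg$ do not
depend on $C$. They are invariant under deck transformations. By
Section~\ref{ss:thimbles}, they are carried unchanged along any path of
regular polynomials.

Let $A:=\Z^d/DK$. An element $a\in A$ is determined by its residue modulo $D$
and by the integer $\rr\cdot a$. For $Q_0$, define
$$U_a:=\{\ww\in\Vt:{\rm Im}\,\ww\equiv-2\pi a/D\}\qquad(a\in A)\,.$$
The map $\mu$ takes $U_a$ diffeomorphically to $\R^{d-1}$. We orient $U_a$ so
that $\deg U_a=1$. Deck transformations translate the index $a$ by elements of
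$D\Z^d$.

\begin{pr}[initial data]\label{pr:start}
The $U_a$ are the ascending manifolds of the saddles of $\Vt$ for the gradient
flow of $h$. After multiplying $S$ by a sign that depends only on $d$,
\begin{equation}\label{eq:S}
S(U_a,U_b)=\#\{\mm\in\Z^d:\ \min_jm_j=0,\ \ \mm\equiv b-a\bmod DK\}\,.
\end{equation}
In particular $S(U_a,U_a)=1$. The constants $\kappa_\sigma$ for these
orientations are positive.
\end{pr}

We normalize $S$ in this way from now on. Formula \eqref{eq:S} is of the type
predicted by toric mirror symmetry \cite{Ir}; we give a direct proof.

\begin{proof}
Translation by $-2\pi ia/D$ is an isometry of $\Vt$. It preserves $h$, $\mu$
and $S$, and carries $U_0$ to $U_a$. So assume $a=0$. The numbers $p_j=z_j^D$
identify $U_0$ with the open simplex $\sum p_j=1$, on which
$$h=f(p):=-D^{-1}\sum_j r_j\log p_j\,.$$
By symmetry under conjugation, the gradient of $h$ is tangent to $U_0$. The
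function $f$ is proper and its only critical point is a minimum. This proves
the first statement.

Fix $\gamma>0$ with $\gamma\log d\le1/2$, and put
$\zeta(p):=\sum_jp_j^{1+i\gamma}$. Then
$$|\zeta-1|\le\gamma\sum_j p_j|\log p_j|\le1/2\,,$$
so the principal value of $\log\zeta$ is defined and bounded. The formula
$$Dw_j=(1+i\gamma)\log p_j-\log\zeta(p)$$
defines a map $\iota$ from the simplex to $\Vt$, and
$\phi\circ\iota=(1+i\gamma)f+O(1)$. Letting $\gamma$ decrease to $0$ shows
that the restriction of $\iota$ to a large sublevel set of $f$ is homotopic to
$U_0$ modulo $\Vt^{\ge C}$. Push the part above height $C$ down to
$\partial W$ along the gradient flow. On that part
$\theta\ge\gamma C-O(1)$, which exceeds the phase of $U_b$ when $C$ is large.
Hence $S(U_0,U_b)$ is the intersection number of $\iota$ with $U_b$.

The point $\iota(p)$ lies on $U_b$ if and only if, for some $\mm$ in the class
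$b$,
\begin{equation}\label{eq:meet}
\gamma\log p_j-\arg\zeta(p)=-2\pi m_j\qquad(1\le j\le d)\,.
\end{equation}
Subtracting these equations from one another forces $p_j$ to be proportional
to $e^{-2\pi m_j/\gamma}$. For this $p$ the numbers $p_j^{i\gamma}$ are all
equal. Since $\max p_j\ge1/d$, it follows that
$\arg\zeta=\gamma\log\max p_j$. Thus \eqref{eq:meet} has one solution if
$\min m_j=0$, and none otherwise.

The vector $(1,\dots,1)$ is nowhere tangent to $\Vt$, so the differences
$w_j-w_d$ are local holomorphic coordinates. In them, $\iota$ and $U_b$ are
translates of $(1+i\gamma)\R^{d-1}$ and $\R^{d-1}$, both oriented by their
real parts. All intersections are therefore transverse and have the same sign.
This proves \eqref{eq:S}. The only nonnegative vector in $K$ is zero, so
$S(U_a,U_a)=1$.

Finally, all saddles of $Q_0$ have the same height. No flow line joins two of
them, so the proof of Proposition~\ref{pr:generic} applies and gives
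$n_\sigma=1$ for all $\sigma$. By symmetry the $\kappa_\sigma$ are equal. The
coefficient of $\zz^{n\rr}$ in $1/Q_0$ is positive when $D$ divides $n$, so
Lemma~\ref{lem:integral} gives $\kappa_\sigma>0$.
\end{proof}

The sets $U_a\cap W$ are compact pieces of ascending manifolds, and there are
finitely many up to deck transformations. By the stable manifold theorem they
persist under small changes of $s$ and $\eta$. Before the first breakpoint,
the thimble of the branch issuing from the saddle on $U_a$ therefore has class
$U_a$.

\subsection{Crossing a breakpoint}

At a breakpoint $x_0$, the saddles of $\Vt$ fall into blocks of equal phase.
The members of a block have distinct heights and lie over distinct saddles of
$\V$. The orders just before and just after $x_0$ differ only within blocks.
One is therefore obtained from the other by at most $N^2$ transpositions of
adjacent saddles, each performed simultaneously on all deck translates.

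\begin{pr}[exchange rule]\label{pr:exchange}
Choose any such sequence of transpositions. The thimbles after $x_0$ are
obtained from those before $x_0$ by the following rule. When
$\sigma\prec\sigma'$ are transposed, let $q:=S(U_\sigma,U_{\sigma'})$, and
subtract $q$ times the thimble of the higher saddle from the thimble of the
lower one. All other thimbles are unchanged.
\end{pr}

\begin{proof}
Near $x_0$, each critical value of $\phi$ stays in its own small disk. Take
any periodic configuration with one point in each disk, draw the parallel rays
from these points, and suppose that the rays are disjoint. An isotopy
supported in the disks carries them to a system of paths issuing from the
critical values at $x_0$. This system defines thimble classes for
$Q_{s(x_0)}$. Such classes depend only on the isotopy classes of the paths.
For the actual configurations just before and after $x_0$, they are the
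thimbles at those times, transported to $x_0$.

Join these two configurations by a motion within the disks in which the order
of the rays changes by the chosen transpositions, one at a time. At a
transposition, the ray of the lower point passes across the higher point, and
all other paths move by isotopy. The difference between the new and old lower
thimbles is a relative cycle over a thin half strip around the ray of the
higher point. The homology over this half strip, relative to its end, is
generated by the higher thimble. So the lower thimble changes by an integer
multiple of the higher one (compare \cite[Section~2.6]{AGV}).

To find the multiple, write $U,U'$ for the old thimbles of $\sigma,\sigma'$,
and assume inductively that $S(U,U)=S(U',U')=1$. By \eqref{eq:triangular},
$S(U',U)=0$. Suppose $\sigma$ is the lower saddle, so that its new thimble is
$U+eU'$. After the transposition, \eqref{eq:triangular} gives
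$0=S(U+eU',U')=q+e$. Then $S(U-qU',U-qU')=1-q^2+q^2=1$, which continues the
induction. If $\sigma'$ is the lower saddle, then $0=S(U,U'+eU)=q+e$, and the
rest is the same.
\end{proof}

\begin{example}
Take $\rr=(1,1)$ and $Q=1-z_1^2-z_2^2+uz_1z_2$. Two saddles have
$\sigma^{-\rr}=2-u$ and $\kappa_\sigma^2=(2-u)/8$. The other two have
$\sigma^{-\rr}=-2-u$. A small perturbation separates the equal values. Let $u$
travel from $0$ once around the circle $|u-2|=2$. At $u=4$, each saddle of the
first pair passes both saddles of the second pair, which are higher. Formula
\eqref{eq:S} gives $q=1$ each time, so the multiplicities of the first pair
become $1-1-1=-1$. Their constants $\kappa_\sigma$ have also changed sign. The
products $n_\sigma\kappa_\sigma$ thus return to their initial values, as they
must.
\end{example}

The exchange rule is nonlinear, so a long sequence of exchanges could in
principle produce integers with exponentially many digits. This does not
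happen along our path.

\begin{pr}[size of the integers]\label{pr:size}
For every integer $q$ that occurs in Proposition~\ref{pr:exchange}, the
quantity $\log(1+|q|)$ is polynomially bounded.
\end{pr}

\begin{proof}
We work at the breakpoint and write $Q$ for $Q_{s(x_0)}$. Let
$Y=\{Q=0,\ \zz^\rr=t\}$ be a smooth fiber and let $b:=\dim H_{d-2}(Y)$.

\emph{The rank.} For generic ${\bf p}$, the function $|\zz-{\bf p}|^2$ is a
proper Morse function on $Y$. Its critical points give nondegenerate solutions
of the Lagrange system
$$z_j(\bar z_j-\bar p_j)=\lambda_1\,\partial_jQ+\lambda_2r_j\,,\qquad Q=0\,,
\qquad\zz^\rr=t\,.$$
This is a system of $2d+4$ real equations in as many unknowns. B\'ezout's
theorem gives $b\le|\rr|^2(D+1)^{2d+2}$, which is polynomially bounded.

\emph{A trace.} Let $v,v'\in H_{d-2}(Y)$ be the vanishing cycles that bound
the two thimbles. Sliding the end of one path past the other creates a single
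crossing, so $q=\pm\langle v,v'\rangle$. By the Picard--Lefschetz formula, the
monodromies around the two paths are $M=1\pm\langle\cdot,v\rangle v$ and
$M'=1\pm\langle\cdot,v'\rangle v'$. Hence $\tr((M-1)(M'-1))=\pm q^2$. The
self-intersection of a vanishing cycle is $0$ or $\pm2$, so
\begin{equation}\label{eq:trace}
q^2\le|\tr(MM')|+b+4\,.
\end{equation}

\emph{A short loop.} Let $\Sigma\subset\C$ be the set of critical values of
$\phi$. Let $3\delta$ be the smaller of $1$ and the least distance between
points of $\Sigma$. Let $\Lambda$ be $1$ plus the greatest difference of their
heights. The roots of $R(s(x_0),\cdot)$ are distinct nonzero algebraic numbers
of polynomially bounded degree and logarithmic height. By Liouville's
inequality, $\log(\Lambda/\delta)$ is polynomially bounded.

Up to conjugacy, $MM'$ is the monodromy of a loop surrounding an arc between
the two critical values. By the construction in the previous proof, we may
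take this arc to be a nearly horizontal segment with detours along the circles
of radius $\delta$ about at most $N$ other critical values. The loop runs
along the arc in both directions, and goes around each end at radius $\delta$.
For this loop,
$$\mathcal L:=\oint\frac{|d\phi|}{{\rm dist}(\phi,\Sigma)}
=O\big(N\log(\Lambda/\delta)\big)\,.$$
Indeed, each circular piece contributes $O(1)$. On the straight pieces the
integrand is at most a constant times
$\sum_\sigma1/\max(\delta,|h-h(\sigma)|)$, summed over the $N$ saddles of
$\V$.

\emph{The Hodge norm.} Over a Zariski open set of values of $t$, the graded
pieces of the weight filtration on $H^{d-2}(Y)$ are polarizable variations of
Hodge structure \cite{De71}. They extend across the omitted noncritical
values, since the local monodromy there is trivial
\cite[Corollary~4.11]{Sc}. We pull them back to $\C\setminus\Sigma$.

We use Simpson's basic estimate, with the explicit constant given in
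\cite{SS}. For a polarized variation of rank $b'$ on the punctured unit disk,
the Hodge norm of the Higgs field at the point $u$ is at most
$$\frac12\binom{b'+1}3^{1/2}\frac1{|u|\,\big|\log|u|\big|}\,.$$
Given $\phi\notin\Sigma$, apply this to a disk of radius
${\rm dist}(\phi,\Sigma)/2$ in which $\phi$ lies halfway from the center to
the boundary. The Higgs field at $\phi$ then has norm
$O(b^{3/2}/{\rm dist}(\phi,\Sigma))$. The logarithmic derivative of the Hodge
norm of a flat section is at most an absolute constant times the norm of the
Higgs field. Transport around our loop, in either direction, therefore changes
Hodge norms by a factor of at most $\exp O(b^{3/2}\mathcal L)$.

This bounds the eigenvalues of the monodromy on every graded piece. Hence
$|\tr(MM')|\le b\exp O(b^{3/2}\mathcal L)$, and \eqref{eq:trace} completes the
proof.
\end{proof}

\subsection{The algorithm}

We store a class in $H$ as a formal integer combination of the symbols $U_a$,
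$a\in A$. The form $S$ is then given by \eqref{eq:S}, and the degree is the
sum of the coefficients. One class is stored for each branch. The classes for
the other lifts of the branch are its translates.

\begin{alg}[computation of $c_*$, $\Xi$ and the multiplicities]\label{alg}
~
\begin{enumerate}
\item {\bf (deformation)} Compute $R$, $\bad$, the path $s(x)$, the branches
and the breakpoints.
\item {\bf (initialization)} For each $a\in\{0,\dots,D-1\}^d$, find the lifted
branch that starts at the saddle on $U_a$. Assign it the class $U_a$.
\item {\bf (main loop)} For each breakpoint, in increasing order:
\begin{itemize}
\item sort the preceding order into the following one by adjacent
transpositions;
\item at each transposition, compute $q$ from \eqref{eq:S} and apply the
exchange rule.
\end{itemize}
\item {\bf (passage to the limit)}
\begin{itemize}
\item Let $n_\alpha$ be the sum of the coefficients of the class assigned to
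branch $\alpha$.
\item Compute $e^{h_\alpha}=\lim|t_\alpha(x)|^{-1}$ and
$\lim\sigma_\alpha(x)$ as $x\uparrow1$.
\item Output $e^{c_*}$, $\Xi$ and the $n_\alpha$ as in Theorem~\ref{th:limit},
with $\Xi$ empty if $c_*=-\infty$.
\end{itemize}
\item {\bf (constants)} Test whether every point of $\Xi$ lies in $G$ and has
$\lambda\ne0$ and $B\ne0$. If so, each $\sigma\in\Xi$ is the limit of a single
branch $\alpha$. Output $n_\sigma:=n_\alpha$. Continue $\sqrt{-1/B}$ along the
branch from its positive value at $x=0$, and output its limit $\kappa_\sigma$.
\end{enumerate}
\end{alg}

\begin{thm}[main theorem]\label{th:alg}
Let $d,D\ge2$. Let $Q\in\Q[z_1,\dots,z_d]$ be any polynomial with
$Q({\bf 0})=1$, degree at most $D$, and coefficients of at most $\beta$ bits.
Let $\rr$ be any primitive vector of positive integers.
Algorithm~\ref{alg} is deterministic and uses $(D^d|\rr|\beta)^{O(1)}$ bit
operations. It computes the algebraic number $e^{c_*}$, together with the set
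$\Xi$ and the integers $n_\alpha$ of Theorem~\ref{th:limit}. It also decides
whether $\Xi$ consists of nondegenerate saddles. If it does, and
$c_*>-\infty$, then for every polynomial $P$ the coefficients of $P/Q$ satisfy
$$a_{n\rr}=\frac1{(2\pi n)^{(d-1)/2}}\left(\sum_{\sigma\in\Xi}
n_\sigma\kappa_\sigma P(\sigma)\,\sigma^{-n\rr}
+O\Big(\frac{e^{nc_*}}n\Big)\right).$$
\end{thm}

\begin{proof}
By Propositions~\ref{pr:start} and~\ref{pr:exchange}, the stored classes are
the thimbles on each interval between breakpoints. On the last interval their
degrees are the integers $n_\alpha$ of Theorem~\ref{th:limit}. This justifies
step~4. A nondegenerate saddle is a simple solution of \eqref{eq:crit}, so
exactly one branch converges to it. An exchange does not alter the orientation
of a thimble near its own saddle. By Lemma~\ref{lem:integral} and
Proposition~\ref{pr:start}, step~5 therefore chooses the correct square roots.
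The formula for $a_{n\rr}$ now follows from Theorem~\ref{th:limit}(i) and
Lemma~\ref{lem:integral}.

Steps 1, 2, 4 and 5 take polynomial time by Section~\ref{ss:deform}. In step~3
the number of exchanges is polynomially bounded. Each exchange subtracts from
one stored class a multiple of a translate of another. The translation changes
$\rr\cdot a$ by a polynomially bounded amount, because the lifted phases are
polynomially bounded. Thus $|\rr\cdot a|$ is polynomially bounded for every
symbol $U_a$ that occurs. There are at most $N$ symbols for each value of
$\rr\cdot a$, so only polynomially many occur.

The numbers \eqref{eq:S} are the coefficients of
$(1-e_1\cdots e_d)/\prod_j(1-e_j)$, expanded in nonnegative powers of the
$e_j$, where $e_j$ is the $j$th unit vector viewed in the group ring of $A$.
Truncating at a polynomially bounded value of $\rr\cdot a$ gives all the
required coefficients in polynomial time.

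Finally, consider the largest $\ell^1$ norm of a stored coefficient vector. An
exchange multiplies it by at most $1+|q|$. By Proposition~\ref{pr:size}, all
the integers in the computation have polynomially many bits.
\end{proof}

\subsubsection*{Discussion of remaining cases}

Theorems~\ref{th:sharp} and~\ref{th:alg} together compute the exponential rate
$\rho(F)$ of every rational power series with rational coefficients and smooth
pole variety, in every positive rational direction. When $\V$ is singular,
$c_*$ is the greatest rate among the functions $P/Q^k$, and a particular one
may grow more slowly. This happens, for example, at the lacunae of
\cite{BMP2}. We do not compute such smaller rates.

If $\Xi$ consists of saddles and some are degenerate, then
Theorem~\ref{th:limit} still reduces $a_{n\rr}$ to local integrals. The
algorithm gives their cycles in a basis of thimbles, but does not evaluate
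them. If $\Xi$ contains a singular point, a nonisolated critical point or a
point outside $G$, then $c_*$ is computed and the subexponential factor is
not. We have not tried to optimize the exponent in the running time, and the
algorithm has not been implemented.

\begin{thebibliography}{HLMS}
\small

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko.
{\em Singularities of Differentiable Maps, Volume II}. Birkh\"auser, 1988.

\bibitem[BMP1]{BMP1} Y. Baryshnikov, S. Melczer and R. Pemantle. Stationary
points at infinity for analytic combinatorics. arXiv:1905.05250.

\bibitem[BMP2]{BMP2} Y. Baryshnikov, S. Melczer and R. Pemantle. Asymptotics
of multivariate sequences in the presence of a lacuna. arXiv:1905.04174.

\bibitem[BMP3]{BMP3} Y. Baryshnikov, S. Melczer and R. Pemantle. Asymptotics
of multivariate sequences IV: generating functions with poles on a hyperplane
arrangement. arXiv:2207.00717.

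\bibitem[BPR]{BPR} S. Basu, R. Pollack and M.-F. Roy. {\em Algorithms in Real
Algebraic Geometry}, 2nd edition. Springer, 2006.

\bibitem[CV]{CV} S. Cecotti and C. Vafa. On classification of $N=2$
supersymmetric theories. {\em Comm. Math. Phys.} 158, 1993.

\bibitem[De71]{De71} P. Deligne. Th\'eorie de Hodge II. {\em Publ. Math.
IH\'ES} 40, 1971.

\bibitem[De87]{De87} P. Deligne. Un th\'eor\`eme de finitude pour la
monodromie. In {\em Discrete Groups in Geometry and Analysis}. Birkh\"auser,
1987.

\bibitem[DHP]{DHP} T. DeVries, J. van der Hoeven and R. Pemantle. Automatic
asymptotics for coefficients of smooth, bivariate rational functions.
arXiv:1108.1209.

\bibitem[Fu]{Fu} W. Fulton. {\em Intersection Theory}, 2nd edition. Springer,
1998.

\bibitem[Gr]{Gr} A. Grothendieck. On the de Rham cohomology of algebraic
varieties. {\em Publ. Math. IH\'ES} 29, 1966.

\bibitem[HLMS]{HLMS} B. Hackl, A. Luo, S. Melczer and \'E. Schost. A SageMath
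package for analytic combinatorics in several variables: beyond the smooth
case. arXiv:2504.09790.

\bibitem[Ir]{Ir} H. Iritani. An integral structure in quantum cohomology and
mirror symmetry for toric orbifolds. {\em Adv. Math.} 222, 2009.

\bibitem[LMS]{LMS} K. Lee, S. Melczer and J. Smol\v{c}i\'c. Homotopy
techniques for analytic combinatorics in several variables. arXiv:2208.04490.

\bibitem[MS]{MS} S. Melczer and B. Salvy. Effective coefficient asymptotics of
multivariate rational functions via semi-numerical algorithms for polynomial
systems. arXiv:1905.04187.

\bibitem[PW]{PW} R. Pemantle and M.~C. Wilson. Asymptotics of multivariate
sequences I: smooth points of the singular variety. {\em J. Combin. Theory
Ser. A} 97, 2002.

\bibitem[PWM]{PWM} R. Pemantle, M.~C. Wilson and S. Melczer. {\em Analytic
Combinatorics in Several Variables}, 2nd edition. Cambridge University Press,
2024.

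\bibitem[Ph65]{Ph65} F. Pham. Formules de Picard--Lefschetz g\'en\'eralis\'ees
et ramification des int\'egrales. {\em Bull. Soc. Math. France} 93, 1965.

\bibitem[Ph83]{Ph83} F. Pham. Vanishing homologies and the $n$ variable
saddlepoint method. {\em Proc. Sympos. Pure Math.} 40, Part 2, 1983.

\bibitem[SS]{SS} C. Sabbah and C. Schnell. Degenerating complex variations of
Hodge structure in dimension one. arXiv:2206.08166.

\bibitem[Sa]{Sa} M. Saito. On microlocal $b$-function. {\em Bull. Soc. Math.
France} 122, 1994.

\bibitem[Sc]{Sc} W. Schmid. Variation of Hodge structure: the singularities of
the period mapping. {\em Invent. Math.} 22, 1973.

\bibitem[Se]{Se} E.~C. Sert\"oz. Computing periods of hypersurfaces.
{\em Math. Comp.} 88, 2019.

\bibitem[Va]{Va} V.~A. Vassiliev. {\em Applied Picard--Lefschetz Theory}.
American Mathematical Society, 2002.

\bibitem[Ve]{Ve} J.-L. Verdier. Stratifications de Whitney et th\'eor\`eme de
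Bertini--Sard. {\em Invent. Math.} 36, 1976.

\end{thebibliography}

\end{document}
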